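\documentclass[11pt, a4paper]{amsart}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\a{\mathfrak a}
\def\R{\mathbb R}

\begin{document}

\title[Nonlocal diffusion with absorption: a barrier proof]{Asymptotic behavior for nonlocal diffusion with supercritical absorption. A proof by one barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification} 35K57, 35B40.}
\keywords{Nonlocal diffusion, absorption, maximum principle.}

\begin{abstract}
In this paper we give a short proof of a theorem of Terra and Wolanski on the equation $u_t=J*u-u-u^p$ in $\R^N$. The theorem says that, if the datum is bounded and nonnegative, $|x|^\alpha u_0(x)\to A>0$ with $0<\alpha\le N$, and $p>1+2/\alpha$, then $u$ has the large time profile of a solution of the heat equation. We compare $u$ directly with an explicit superposition of Gaussians, using only Taylor's formula and the maximum principle. The same barrier serves for $\alpha<N$ and for $\alpha=N$, and the convergence is uniform in the whole space.
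\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary derivation of the large time profile of the bounded solution to
\begin{equation}\label{problem}
\begin{aligned}
&u_t=Lu-u^p\qquad\mbox{in }\R^N\times(0,\infty),\\
&u(x,0)=u_0(x),
\end{aligned}
\end{equation}
where $Lu=J*u-u$ and the kernel $J\in C_0^\infty(\R^N)$ is radial and nonnegative, with $\int J=1$. Throughout, we assume that
\begin{equation}\label{hyp}
0\le u_0\in L^\infty(\R^N),\qquad \lim_{|x|\to\infty}|x|^\alpha u_0(x)=A>0,\qquad 0<\alpha\le N,\qquad p>1+\frac2\alpha.
\end{equation}
The equation describes a population whose members make jumps with law $J$ and are removed at rate $u^p$; see \cite{F}.

\medskip

At large scales $L$ acts like $\a\Delta$, where $\a=\frac1{2N}\int J(z)|z|^2\,dz$. We denote the corresponding heat kernel by
$$
G(x,t)=(4\pi\a t)^{-N/2}e^{-|x|^2/(4\a t)}.
$$
For bounded integrable data, solutions approach a multiple of $G$. This was shown in \cite{ChChR,IR} without absorption, and in \cite{PR} for \eqref{problem} with $p>1+2/N$. Data with power tails were first treated for the local equation $u_t=\a\Delta u-u^p$, by Kamin and Peletier \cite{KP} for $\alpha<N$ and by Kamin and Ughi \cite{KU} for $\alpha=N$. Herraiz \cite{H} later described the solutions in the region $|x|\gg\sqrt t$ as well.

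Terra and Wolanski \cite{TW1} obtained the nonlocal counterpart of \cite{KP,KU}. Under \eqref{hyp} they proved that, as $t\to\infty$ and for every $K>0$,
\begin{align}
t^{\alpha/2}\|u(\cdot,t)-U_{\alpha,A}(\cdot,t)\|_{L^\infty(|x|\le K\sqrt t)}&\to0\qquad\mbox{if }\alpha<N,\label{goal1}\\
t^{N/2}\Big\|\frac{u(\cdot,t)}{\log t}-C_{A,N}\,G(\cdot,t)\Big\|_{L^\infty(|x|\le K\sqrt t)}&\to0\qquad\mbox{if }\alpha=N.\label{goal2}
\end{align}
Here $U_{\alpha,A}(\cdot,t)=G(\cdot,t)*(A|\cdot|^{-\alpha})$ solves $U_t=\a\Delta U$ with datum $A|x|^{-\alpha}$, and $C_{A,N}$ depends only on $A$ and $N$.

We know of two proofs of this result. The one in \cite{TW1} starts from the Fourier estimates of \cite{IR} for the fundamental solution of $\partial_t-L$ and interpolates them. It shows that the tail of $u_0$ persists at positive times, restarts the equation at a large time, and bounds the Duhamel term by Young's inequality, in its weak type form when $\alpha<N$. The profiles are taken from \cite{KP,KU}. The second proof, in \cite{TW2}, goes by rescaling and compactness, and needs pointwise bounds for the regular part of the fundamental solution and for its derivatives.

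\medskip

Our purpose is to prove \eqref{goal1} and \eqref{goal2} without any of these tools. We work with the explicit solutions of the heat equation
\begin{equation}\label{defH}
H_\beta(x,t)=\int_1^\infty s^{\frac{N-\beta}2-1}\,G(x,t+s)\,ds,\qquad \beta>0,\quad t\ge0,
\end{equation}
which have tails of order $|x|^{-\beta}$. A multiple $h$ of $H_\alpha$ has the same tail as $u_0$, and its behavior for large $t$ can be read from \eqref{defH}. It fails to solve \eqref{problem} because of two errors, $(L-\a\Delta)h$ and $h^p$. If $\beta$ is slightly larger than $\alpha$, both are bounded by $H_\beta$ times an integrable function of time. Hence a single barrier $\theta(t)H_\beta$, with $\theta$ bounded, absorbs both of them. The maximum principle then gives
$$
|u-h|\le\ep h+C_\ep H_\beta\qquad\mbox{for all }x\mbox{ and }t,
$$
and the theorem follows because $H_\beta$ decays faster than $h$.

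The separate ingredients have precedents. Writing a power of $|x|$ as an integral of Gaussians is classical \cite[Section 5.9]{LL}. Taylor's formula is combined with comparison in \cite{CER}, to approximate the heat equation by nonlocal problems, and in \cite{TW2}, to bound the fundamental solution. Barriers made of an approximate solution and a corrector are used for nonlocal diffusion in exterior domains in \cite{CEQW1,CEQW2}. Controlling a power nonlinearity through a bounded function of time multiplying a linear solution is a standard device, which we associate with Weissler \cite{W}. What we add is the use of the pair $H_\alpha$, $H_\beta$ to handle the nonlocality, the absorption and the datum in one comparison. No result of the cited papers enters the proof.

The argument needs the strict inequality $p>1+2/\alpha$. For the critical exponent see \cite{TW2}, and for the regimes dominated by absorption see \cite{STW,CQW}.

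\medskip

The plan is the following. Section \ref{prelim} contains the estimates for the functions $H_\beta$. In Section \ref{existence} we prove the maximum principle and compare $u$ with $h$. In Section \ref{result} we deduce \eqref{goal1} and \eqref{goal2}.

\section{Preliminary results on the homogeneous equation}\label{prelim}

In this section we check that $H_\beta$ nearly solves $v_t=Lv$, and we find the behavior of $H_\alpha$ for large $|x|$ and for large $t$. We write
$$
Pv=v_t-Lv,\qquad \rho=\rho(x,t)=1+t+|x|^2.
$$
The positive constants $c$ and $C$ never depend on $x$, $t$ or $\ep$.

\begin{lema}\label{lemaH}
Let $0<\gamma\le\beta$ and $\gamma<N$. Then, in $\R^N\times[0,\infty)$,
$$
c\,\rho^{-\beta/2}\le H_\beta\le C\rho^{-\gamma/2},\qquad |PH_\beta|\le C\rho^{-(\gamma+4)/2}.
$$
\end{lema}

\begin{proof}
If $\rho\le s\le2\rho$, then $|x|^2\le t+s\le3\rho$, so that $G(x,t+s)\ge c\rho^{-N/2}$. Keeping only these values of $s$ in \eqref{defH} gives the lower bound.

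By scaling, $|D_x^mG(x,\tau)|\le C_m(\tau+|x|^2)^{-(N+m)/2}$ for every $m\ge0$. Also, $t+s+|x|^2\ge(\rho+s)/2$ when $s\ge1$. Therefore,
\begin{equation}\label{deriv}
|D_x^mH_\beta|\le C\int_0^\infty s^{\frac{N-\gamma}2-1}(\rho+s)^{-\frac{N+m}2}\,ds=C\rho^{-(\gamma+m)/2},
\end{equation}
where the integral converges because $0<\gamma<N$. The case $m=0$ is the upper bound. The same estimate justifies differentiation under the integral sign, so that $\partial_tH_\beta=\a\Delta H_\beta$.

Let $J$ be supported in $\{|z|\le R\}$. Its odd moments vanish and $\int J(z)z_iz_j\,dz=2\a\delta_{ij}$. Thus, by Taylor's formula,
$$
|PH_\beta(x,t)|=|(\a\Delta-L)H_\beta(x,t)|\le C\sup_{|z|\le R}|D_x^4H_\beta(x+z,t)|.
$$
Since $\rho(x+z,t)\ge c\rho(x,t)$ for $|z|\le R$, we conclude by \eqref{deriv} with $m=4$.
\end{proof}

The function that will approximate $u$ is
$$
h=\kappa H_\alpha,\qquad \kappa=\frac{A\,\pi^{N/2}(4\a)^{(N-\alpha)/2}}{\Gamma(\alpha/2)}.
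$$

\begin{lema}\label{lemah}
We have $|x|^\alpha h(x,0)\to A$ as $|x|\to\infty$. Moreover, for $x\in\R^N$ and $t\ge1$,
\begin{align}
|h(x,t)-U_{\alpha,A}(x,t)|&\le Ct^{-N/2}\qquad\mbox{if }\alpha<N,\label{h1}\\
|h(x,t)-\kappa\,G(x,t)\log t|&\le Ct^{-N/2}\qquad\mbox{if }\alpha=N.\label{h2}
\end{align}
\end{lema}

\begin{proof}
For $x\ne0$, the substitution $r=|x|^2/(4\a s)$ gives
\begin{equation}\label{riesz}
\kappa\int_0^\infty s^{\frac{N-\alpha}2-1}G(x,s)\,ds=\frac{A|x|^{-\alpha}}{\Gamma(\alpha/2)}\int_0^\infty r^{\frac\alpha2-1}e^{-r}\,dr=A|x|^{-\alpha}.
\end{equation}
The range $s\ge1$, which defines $h(x,0)$, corresponds to $r\le|x|^2/(4\a)$. This proves the first assertion.

If $\alpha<N$, we convolve \eqref{riesz} with $G(\cdot,t)$ and find
$$
0\le U_{\alpha,A}(x,t)-h(x,t)=\kappa\int_0^1s^{\frac{N-\alpha}2-1}G(x,t+s)\,ds\le Ct^{-N/2}.
$$

If $\alpha=N$, we write
$$
H_N(x,t)-G(x,t)\log t=\int_1^t\frac{G(x,t+s)-G(x,t)}s\,ds+\int_t^\infty\frac{G(x,t+s)}s\,ds.
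$$
The first integrand is at most $Ct^{-N/2-1}$ in absolute value, since $|\partial_\tau G(x,\tau)|\le C\tau^{-N/2-1}$. The second one is at most $Cs^{-N/2-1}$. Hence \eqref{h2} holds.
\end{proof}

\section{Existence, maximum principle and a global bound for the solution}\label{existence}

In this section we compare $u$ with $h$. We begin with the usual maximum principle, whose proof we include.

\begin{lema}\label{max}
Let $v$ be a bounded Borel function on $\R^N\times[0,T]$, of class $C^1$ in $t$. If $v(\cdot,0)\le0$, and $Pv\le0$ at every point where $v>0$, then $v\le0$.
\end{lema}

\begin{proof}
It suffices to treat $T\le1/2$ and iterate. Let $m=\sup v^+$. Wherever $v>0$ we have $v_t\le J*v-v\le m$. Since $v(\cdot,0)\le0$, this gives $v\le mT\le m/2$. So $m=0$.
\end{proof}

We fix a bounded Borel representative of $u_0$ for which \eqref{hyp} holds pointwise. The map $v\mapsto Lv-|v|^{p-1}v$ is locally Lipschitz in the supremum norm, so Picard's theorem gives a unique local solution, of class $C^1$ in $t$ with values in the bounded Borel functions. Lemma \ref{max}, applied to $-u$ and to $u-\sup u_0$, shows that $0\le u\le\sup u_0$. Thus $u$ is global, and it is the bounded solution of \eqref{problem}.

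Now we prove the main estimate. Since $p\alpha>\alpha+2$, there are exponents $\beta$ with
\begin{equation}\label{beta}
\alpha<\beta<\min\{p\alpha,\alpha+4\}-2.
\end{equation}

\begin{prop}\label{key}
Assume \eqref{hyp} and \eqref{beta}. For every $\ep\in(0,1)$ there is a constant $C_\ep$ such that
\begin{equation}\label{main-est}
|u-h|\le\ep h+C_\ep H_\beta\qquad\mbox{in }\R^N\times[0,\infty).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{beta}, we can take $\gamma\in(0,\alpha)$ so close to $\alpha$ that
$$
\sigma:=\tfrac12\big(\min\{p\gamma,\gamma+4\}-\beta\big)>1.
$$
Lemma \ref{lemaH}, applied with this $\gamma$ to both $H_\alpha$ and $H_\beta$, gives a constant $B$ such that
$$
2|Ph|+h^p+|PH_\beta|\le C\rho^{-\sigma-\beta/2}\le B(1+t)^{-\sigma}H_\beta.
$$
Our barrier is
$$
Z=\theta(t)H_\beta,\qquad\theta(t)=\exp\Big(B\int_0^t(1+s)^{-\sigma}\,ds\Big).
$$
Since $1\le\theta\le e^{B/(\sigma-1)}$, it is bounded and satisfies
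\begin{equation}\label{barrier}
PZ=\theta\,\big(B(1+t)^{-\sigma}H_\beta+PH_\beta\big)\ge2|Ph|+h^p.
\end{equation}

By Lemma \ref{lemah}, $|u_0-h(\cdot,0)|\le\ep h(\cdot,0)$ outside some ball. Inside that ball, $u_0$ and $h(\cdot,0)$ are bounded and $Z(\cdot,0)$ has a positive lower bound. So, for some $M=M(\ep)\ge1$, both functions
$$
v_\pm=\pm(u-h)-\ep h-MZ
$$
are nonpositive at $t=0$. From $Pu=-u^p$ and \eqref{barrier} we get
$$
Pv_\pm=\mp u^p-(\ep\pm1)Ph-M\,PZ\le\mp u^p-h^p.
$$
Thus $Pv_+\le0$ everywhere. At points where $v_->0$ we have $0\le u<h$, and so $Pv_-\le0$ there. By Lemma \ref{max}, $v_\pm\le0$. This gives \eqref{main-est} with $C_\ep=Me^{B/(\sigma-1)}$.
\end{proof}

\section{Large time behavior for the equation with absorption}\label{result}

In this section we deduce the theorem of \cite{TW1}. We obtain it with the supremum taken over all of $\R^N$, so that \eqref{goal1} and \eqref{goal2} follow for every $K>0$.

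\begin{teo}\label{main}
Let $0\le u_0\in L^\infty(\R^N)$ satisfy $|x|^\alpha u_0(x)\to A>0$ as $|x|\to\infty$, where $0<\alpha\le N$. Let $p>1+2/\alpha$, and let $u$ be the bounded solution of \eqref{problem}. If $\alpha<N$, then
$$
\lim_{t\to\infty}t^{\alpha/2}\|u(\cdot,t)-U_{\alpha,A}(\cdot,t)\|_{L^\infty(\R^N)}=0.
$$
If $\alpha=N$, then
$$
\lim_{t\to\infty}t^{N/2}\Big\|\frac{u(\cdot,t)}{\log t}-C_{A,N}\,G(\cdot,t)\Big\|_{L^\infty(\R^N)}=0,\qquad C_{A,N}=\frac{A\,\pi^{N/2}}{\Gamma(N/2)}.
$$
\end{teo}

\begin{proof}
Suppose first that $\alpha<N$, and take $\beta<N$ in \eqref{beta}. Lemma \ref{lemaH}, with $\gamma=\alpha$ for $H_\alpha$ and $\gamma=\beta$ for $H_\beta$, gives $h\le Ct^{-\alpha/2}$ and $H_\beta\le Ct^{-\beta/2}$. By \eqref{main-est} and \eqref{h1}, for $t\ge1$,
$$
t^{\alpha/2}|u-U_{\alpha,A}|\le C\ep+CC_\ep\,t^{-(\beta-\alpha)/2}+Ct^{-(N-\alpha)/2}.
$$

Suppose now that $\alpha=N$, so that $\kappa=C_{A,N}$ and $\beta>N$. The weight $s^{(N-\beta)/2-1}$ in \eqref{defH} is then integrable on $(1,\infty)$, whence $H_\beta\le Ct^{-N/2}$. By \eqref{h2}, $h\le Ct^{-N/2}\log t$ for $t\ge2$. So \eqref{main-est} and \eqref{h2} give, for $t\ge2$,
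$$
t^{N/2}\Big|\frac u{\log t}-C_{A,N}\,G\Big|\le C\ep+\frac{C(1+C_\ep)}{\log t}.
$$

In both cases we let $t\to\infty$ and then $\ep\to0$.
\end{proof}

We end with two by-products of the argument.

\begin{rem}
Estimate \eqref{main-est} also gives convergence in relative error: $u/h\to1$ uniformly in $\R^N$ as $t\to\infty$. It suffices to check that $H_\beta/H_\alpha\to0$ uniformly. Let $w(s)=s^{(N-\alpha)/2-1}$ and $1<S<t$. We split the integral defining $H_\beta$ at $s=S$, and use that $G(x,t+s)\le2^{N/2}G(x,t+s')$ for $1\le s\le s'\le t$. This yields
$$
\frac{H_\beta(x,t)}{H_\alpha(x,t)}\le S^{-(\beta-\alpha)/2}+2^{N/2}\,\frac{\int_1^Sw}{\int_S^tw}.
$$
Since $\alpha\le N$, we have $\int_S^\infty w=\infty$. Now let $t\to\infty$ and then $S\to\infty$.
\end{rem}

\begin{rem}
The smoothness of $J$ was never used. For pointwise solutions, the proof applies to any even, compactly supported probability measure $J$ with covariance matrix $2\a I$, $\a>0$. This includes the discrete Laplacian.
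\end{rem}

\begin{thebibliography}{CEQW2}

\bibitem[ChChR]{ChChR} E. Chasseigne, M. Chaves, J. D. Rossi, \emph{Asymptotic behavior for nonlocal diffusion equations}, J. Math. Pures Appl. 86 (2006), 271--291.

\bibitem[CEQW1]{CEQW1} C. Cort\'azar, M. Elgueta, F. Quir\'os, N. Wolanski, \emph{Asymptotic behavior for a one-dimensional nonlocal diffusion equation in exterior domains}, arXiv:1412.0731.

\bibitem[CEQW2]{CEQW2} C. Cort\'azar, M. Elgueta, F. Quir\'os, N. Wolanski, \emph{Asymptotic behavior for a nonlocal diffusion equation in exterior domains: the critical two-dimensional case}, arXiv:1504.07301.

\bibitem[CER]{CER} C. Cort\'azar, M. Elgueta, J. D. Rossi, \emph{Nonlocal diffusion problems that approximate the heat equation with Dirichlet boundary conditions}, Israel J. Math. 170 (2009), 53--60.

\bibitem[CQW]{CQW} C. Cort\'azar, F. Quir\'os, N. Wolanski, \emph{Large-time behavior in a nonlocal heat equation with absorption. The absorption dominated case with fast decaying initial data}, arXiv:2512.03265.

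\bibitem[F]{F} P. Fife, \emph{Some nonclassical trends in parabolic and parabolic-like evolutions}, in Trends in Nonlinear Analysis, Springer, 2003, 153--191.

\bibitem[H]{H} L. Herraiz, \emph{Asymptotic behaviour of solutions of some semilinear parabolic problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 49--105.

\bibitem[IR]{IR} L. I. Ignat, J. D. Rossi, \emph{Refined asymptotic expansions for nonlocal diffusion equations}, J. Evol. Equ. 8 (2008), 617--629.

\bibitem[KP]{KP} S. Kamin, L. A. Peletier, \emph{Large time behaviour of solutions of the heat equation with absorption}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 393--408.

\bibitem[KU]{KU} S. Kamin, M. Ughi, \emph{On the behaviour as $t\to\infty$ of the solutions of the Cauchy problem for certain nonlinear parabolic equations}, J. Math. Anal. Appl. 128 (1987), 456--469.

\bibitem[LL]{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

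\bibitem[PR]{PR} A. F. Pazoto, J. D. Rossi, \emph{Asymptotic behaviour for a semilinear nonlocal equation}, Asymptot. Anal. 52 (2007), 143--155.

\bibitem[STW]{STW} A. Salort, J. Terra, N. Wolanski, \emph{Large time behavior for a nonlocal diffusion equation with absorption and bounded initial data: the subcritical case}, arXiv:1404.3226.

\bibitem[TW1]{TW1} J. Terra, N. Wolanski, \emph{Asymptotic behavior for a nonlocal diffusion equation with absorption and nonintegrable initial data. The supercritical case}, Proc. Amer. Math. Soc. 139 (2011), 1421--1432.

\bibitem[TW2]{TW2} J. Terra, N. Wolanski, \emph{Large time behavior for a nonlocal diffusion equation with absorption and bounded initial data}, Discrete Contin. Dyn. Syst. 31 (2011), 581--605.

\bibitem[W]{W} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. 38 (1981), 29--40.

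\end{thebibliography}

\end{document}
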